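\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{chw}{Modules attached to chamber weights}
\newtheorem*{strata}{Parametrizations of maximal components}
\newtheorem*{mv}{Mirkovi\'c-Vilonen polytopes from generic modules}
\newtheorem*{org}{Organization}
\newtheorem*{conv}{Conventions and notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{\underline{rank}}
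\DeclareMathOperator{\rep}{\mathsf{rep}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\MV}{\mathcal{MV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hR}{\mathfrak{h}^*_{\mathbb{R}}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}

\title[MV polytopes and generalized preprojective algebras]{Mirkovi\'c-Vilonen polytopes and generalized preprojective algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Murakami [Adv.~Math.~\textbf{395}~(2022)] proved that generic modules in the maximal components of the nilpotent varieties of Gei\ss-Leclerc-Schr\"oer give Mirkovi\'c-Vilonen polytopes, and that the resulting map is a crystal isomorphism. We give a short proof which is uniform in all finite types, including $\mathsf{G}_2$, and in all symmetrizers. Its two main steps are the rank-nullity theorem and a comparison of minima of semicontinuous functions. It uses no tilting theory, no framed algebras and no classification of modules in rank two. We also recover the characterization of the modules attached to chamber weights and the PBW parametrizations of maximal components.
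\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The preprojective algebra of a Dynkin quiver goes back to Gelfand-Ponomarev~\cite{GP}. By Kashiwara-Saito~\cite{KS}, the irreducible components of its module varieties form a model of the crystal $B(-\infty)$. Another model consists of the Mirkovi\'c-Vilonen polytopes (=MV polytopes) of Anderson~\cite{And} and Kamnitzer~\cite{Kam1,Kam2}. Baumann-Kamnitzer~\cite{BK} computed the polytope of a component from a generic module, and Baumann-Kamnitzer-Tingley~\cite{BKT} recognized it as the convex hull of the dimension vectors of submodules.

Gei\ss-Leclerc-Schr\"oer~\cite{GLS1,GLS4} attached an algebra $\Pi=\Pi(C,D)$ to a generalized Cartan matrix (=GCM) $C$ with a symmetrizer $D$. They realized $B(-\infty)$ on the set $\calB$ of maximal components of its nilpotent varieties $\Pi(\br)$. Murakami~\cite{Mur} then extended the results on MV polytopes to these algebras. He constructs modules $N(\gamma)$ from a framed algebra, describes the faces of the polytopes by $\tau$-tilting theory and $g$-vectors, and follows generic points through several fibre bundles. Finally, he checks the tropical Pl\"ucker relations on lists of generic modules of types $\mathsf{A}_2$ and $\mathsf{B}_2$.

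We replace these steps by two short lemmas about the reflection functors $\Sigma_i$ and $\Sigma_i^-$. Let $P(M)$ be the convex hull of the rank vectors of the submodules of $M$, and let $h_M$ be its support function. Lemma~\ref{lem:A} says that every module satisfies
\begin{equation}\label{eq:A}
h_M(\theta)=h_{\Sigma_iM}(s_i\theta)\qquad\text{if }(\theta,\alpha_i)\le 0,
\end{equation}
by the rank-nullity theorem at the vertex $i$. Lemma~\ref{lem:B} says that
\begin{equation}\label{eq:B}
\min_{M\in Z}\dim\Hom_\Pi(X,\Sigma_iM)=\min_{N\in\sigma_iZ}\dim\Hom_\Pi(X,N)\qquad(Z\in\calB),
\end{equation}
where $\sigma_i$ is Saito's crystal reflection. To compare two minima, it is enough to know that certain modules lie in certain components. So we never have to show that $\Sigma_i$ sends generic points to generic points.

The results that we quote are stated in \S\ref{sec:pre}. Besides basic facts on $\Pi$, they are the identifications of $\calB$ and of the set of MV polytopes with $B(-\infty)$, and Saito's formula for Lusztig data. None of them relates modules to polytopes, and we use no result of \cite{Mur,BK,BKT}. The three theorems below correspond to \cite[Theorems 1.1--1.3]{Mur}; the last is the main one.

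\begin{chw}
The following modules provide the inequalities for our polytopes. They are constructed in \cite{BK,Mur} by framing the quiver. We obtain them by enlarging one vertex at a time.
\begin{theorem}[$\doteq$Theorem~\ref{thm:N}]\label{main:1}
Let $C$ be any symmetrizable GCM, and let $\gamma=-w\varpi_k\neq-\varpi_k$. Up to isomorphism, there is a unique locally free module $N(\gamma)$ with $\rk N(\gamma)=\gamma+\varpi_k$ and $\sub N(\gamma)\cong E_k$. It satisfies $\dim\Hom_\Pi(N(\gamma),M)=h_M(\gamma)$ for every module $M$.
\end{theorem}
For classical preprojective algebras, the last formula is derived from tilting theory in \cite[\S5]{BKT}; see Fei~\cite{Fei} for formulas of this kind over other algebras. The analogue of \eqref{eq:A} for the function $\dim\Hom_\Pi(N(\gamma),-)$ is \cite[Proposition 4.1]{BK}. Our direct proof of \eqref{eq:A} sorts submodules by their part away from one vertex. This device comes from the work of Derksen-Weyman-Zelevinsky~\cite[\S5]{DWZ} on $F$-polynomials.
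\end{chw}

\begin{strata}
Let $C$ be of finite type, and let $\bi=(i_1,\dots,i_l)$ be a reduced word. Put $V_{\bi,k}\coloneqq N(-s_{i_1}\cdots s_{i_k}\varpi_{i_k})$ and $V_{\bi,0}\coloneqq0$. Put $M_{\bi,k}\coloneqq V_{\bi,k}/V_{\bi,k^-}$, where $k^-$ is the largest $m<k$ with $i_m=i_k$, or $0$ if there is none.
\begin{theorem}[$\doteq$Theorem~\ref{thm:PBW}]\label{main:2}
For $\ba\in\Z_{\ge0}^l$, let $\Pi_\bi^\ba$ be the set of crystal modules with a filtration $M=T_0\supseteq\dots\supseteq T_l=0$ such that $T_{k-1}/T_k\cong(M_{\bi,k}^*)^{\oplus a_k}$. Then $\Pi_\bi^\ba$ is irreducible and constructible, and its closure is a maximal component.
\end{theorem}
The classical case is due to Gei\ss-Leclerc-Schr\"oer~\cite{GLS7}. Our induction on $\bi$ follows Jiang~\cite{Jia}, who compared their parametrization with Lusztig's. Theorem~\ref{main:2} is not needed for the next result.
\end{strata}

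\begin{mv}
Let $\Gamma$ be the set of chamber weights. For $\gamma=w\varpi_i\in\Gamma$, put $D_\gamma(M)\coloneqq c_i^{-1}\dim\Hom_\Pi(N(\gamma),M)$, where $D=\operatorname{diag}(c_1,\dots,c_n)$.
\begin{theorem}[$\doteq$Theorem~\ref{thm:MV}]\label{main:3}
Let $C$ be of any finite type, and let $D$ be any symmetrizer. The functions $D_\gamma$ are constructible. For a generic module $T$ in $Z\in\calB$, we have
\[
P(T)=\{v\mid\langle\gamma,v\rangle\le D_\gamma(T)\text{ for all }\gamma\in\Gamma\},
\]
and this is an MV polytope for the Langlands dual root datum of $C$. The map $Z\mapsto P(T)$ is a crystal isomorphism from $\calB$ to the set $\MV$ of these MV polytopes.
\end{theorem}
Type $\mathsf{G}_2$ is excluded from \cite[Theorem 1.3]{Mur}, although a remark in \cite[\S4.2]{Mur} indicates how to reach it by Saito reflections. The idea of recognizing MV polytopes through these reflections also appears in \cite{BGK,MT,TW}. The link between $\Sigma_i$ and $\sigma_i$ was found in \cite[\S5]{BK}, and the isomorphism in Lemma~\ref{lem:refl}(3) comes from that argument. Our contribution is to prove \eqref{eq:A} and \eqref{eq:B} directly and to show that they suffice. This shortens the proof for classical preprojective algebras as well.
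\end{mv}

\begin{org}
In \S\ref{sec:pre}, we fix notation and state the quoted results. In \S\ref{sec:sub}, we prove \eqref{eq:A} and Theorem~\ref{main:1}. In \S\ref{sec:MV}, we prove \eqref{eq:B} and deduce Theorems~\ref{main:2} and~\ref{main:3} independently of each other.
\end{org}

\begin{conv}
The ground field $K$ is algebraically closed. Modules are finite dimensional left modules, and $\hom(X,M)\coloneqq\dim_K\Hom_\Pi(X,M)$. A property holds for \emph{generic} points of an irreducible constructible set if it holds on a dense open subset, or equivalently on a dense constructible subset.
\end{conv}

\section{Preliminary}\label{sec:pre}
\subsection{Cartan matrices and Weyl groups}
Let $C=(c_{ij})$ be a GCM indexed by $Q_0=\{1,\dots,n\}$. Let $D=\operatorname{diag}(c_1,\dots,c_n)$ have positive integer entries, with $DC$ symmetric. We work in the real weight space $\hR$ of a realization of $C$, with its invariant symmetric form \cite{Kac}. The simple roots, fundamental weights and simple reflections satisfy
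\[
(\alpha_i,\alpha_j)=c_ic_{ij},\qquad(\varpi_i,\alpha_j)=c_i\delta_{ij},\qquad s_iv=v-c_i^{-1}(v,\alpha_i)\alpha_i.
\]
Let $W$ be the Weyl group and $\rho\coloneqq\sum_i\varpi_i$. If $\ell(s_iw)>\ell(w)$, then $w^{-1}\alpha_i$ is a positive root. Hence in this case
\begin{equation}\label{eq:pos}
(w\lambda,\alpha_i)\ge0\ \text{ for all dominant }\lambda\in\hR,\qquad(w\rho,\alpha_i)>0.
\end{equation}
For a word $\bi=(i_1,\dots,i_l)$, we write $w_{[k]}\coloneqq s_{i_1}\cdots s_{i_k}$ and $\beta_k\coloneqq w_{[k-1]}\alpha_{i_k}$. In finite type, $w_0$ denotes the longest element.

\subsection{Generalized preprojective algebras and reflection functors}
We follow \cite{GLS1}. When $c_{ij}<0$, put $g_{ij}\coloneqq\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}\coloneqq|c_{ij}|/g_{ij}$. An orientation fixes signs $\sgn(i,j)=-\sgn(j,i)$. The algebra $\Pi$ is given by loops $\varepsilon_i$ and arrows $\alpha_{ij}^{(g)}\colon j\to i$ $(1\le g\le g_{ij})$, with relations
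\[
\varepsilon_i^{c_i}=0,\qquad\varepsilon_i^{f_{ji}}\alpha_{ij}^{(g)}=\alpha_{ij}^{(g)}\varepsilon_j^{f_{ij}},\qquad\sum_{j,g}\sum_{f=0}^{f_{ji}-1}\sgn(i,j)\,\varepsilon_i^f\alpha_{ij}^{(g)}\alpha_{ji}^{(g)}\varepsilon_i^{f_{ji}-1-f}=0.
\]
It is finite dimensional if $C$ is of finite type \cite[\S11]{GLS1}.

For a $\Pi$-module $M$, the space $M_i\coloneqq e_iM$ is a module over $H_i\coloneqq K[\varepsilon_i]/(\varepsilon_i^{c_i})$. This algebra is self-injective, so if two terms of a short exact sequence of $H_i$-modules are free, then so is the third. We call $M$ \emph{locally free} if every $M_i$ is free. For any $M$, locally free or not, we put
\[
\rk M\coloneqq\sum_ic_i^{-1}(\dim M_i)\,\alpha_i.
\]
Let $E_i$ and $S_i$ be the modules $H_i$ and $K$ placed at the vertex $i$. Iterated extensions of the $E_i$ are called \emph{$\E$-filtered}; they are locally free. Iterated extensions of the $S_i$ are called \emph{nilpotent}. For locally free $M$ and $N$, the generalized Crawley-Boevey formula \cite[Theorem 12.6]{GLS1} reads
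\begin{equation}\label{eq:CB}
\hom(M,N)+\hom(N,M)-(\rk M,\rk N)=\dim\Ext^1_\Pi(M,N)\ge0.
\end{equation}

Fix $i\in Q_0$. The $H_i$-$H_j$-bimodule ${}_iH_j$ generated by the $\alpha_{ij}^{(g)}$ is free on each side. Its basis over $H_j$ consists of the $|c_{ji}|$ elements $\varepsilon_i^f\alpha_{ij}^{(g)}$ with $0\le f<f_{ji}$. Put $\widetilde M_i\coloneqq\bigoplus_{j\ne i}{}_iH_j\otimes_{H_j}M_j$. This $H_i$-module is free if $M$ is locally free, and in general
\begin{equation}\label{eq:tilde}
(\rk M,\alpha_i)=2\dim M_i-\dim\widetilde M_i.
\end{equation}
By \cite[\S5]{GLS1}, the arrows between $i$ and the other vertices amount to two $H_i$-linear maps
\begin{align*}
M_\tin&\colon\widetilde M_i\to M_i,&x\otimes m&\mapsto\sgn(i,j)\,xm\qquad(m\in M_j),\\
M_\tout&\colon M_i\to\widetilde M_i,&m&\mapsto\sum_{j,g,f}\varepsilon_i^f\alpha_{ij}^{(g)}\otimes\alpha_{ji}^{(g)}\varepsilon_i^{f_{ji}-1-f}m.
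\end{align*}
The largest submodule and factor module supported at $i$ are $\sub_iM\coloneqq\Ker M_\tout$ and $\fac_iM\coloneqq\Cok M_\tin$. We write
\[
\sub M\coloneqq\bigoplus_j\sub_jM,\qquad K_iM\coloneqq\Ker(M\to\fac_iM),\qquad C_iM\coloneqq M/\sub_iM.
\]

The third relation of $\Pi$ at $i$ says that $M_\tin M_\tout=0$. At the other vertices, it involves these maps only through $u\coloneqq M_\tout M_\tin$. So any $H_i$-linear factorization $\widetilde M_i\xrightarrow{x}F\xrightarrow{y}\widetilde M_i$ of $u$ with $xy=0$ defines a module which has $F$ at $i$ and agrees with $M$ elsewhere. The \emph{reflection functors} $\Sigma_i$ and $\Sigma_i^-$ are given, respectively, by
\[
\widetilde M_i\xrightarrow{\ u\ }\Ker M_\tin\hookrightarrow\widetilde M_i,\qquad\widetilde M_i\twoheadrightarrow\Cok M_\tout\xrightarrow{\ u\ }\widetilde M_i.
\]
The anti-automorphism of $\Pi$ which fixes each $\varepsilon_i$ and swaps $\alpha_{ij}^{(g)}$ with $\alpha_{ji}^{(g)}$ makes the dual space $M^*$ a module. This duality exchanges the incoming and outgoing maps up to signs. Thus it fixes $E_i$, exchanges $\sub_i$ with $\fac_i$, and exchanges $\Sigma_i$ with $\Sigma_i^-$.

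\begin{lemma}[{cf.\ \cite[\S9]{GLS1}}]\label{lem:refl}
The reflection functors have the following properties.
\begin{enumerate}
\item The functor $\Sigma_i^-$ is left adjoint to $\Sigma_i$. Moreover, $\Sigma_i^-\Sigma_i\cong K_i$, $\Sigma_i\Sigma_i^-\cong C_i$ and $\Sigma_iK_i\cong\Sigma_i$.
\item We have $\rk\Sigma_iM=s_i(\rk M-\rk\fac_iM)$. If $M$ is locally free, then $\Sigma_iM$ is locally free if and only if $\fac_iM$ is free over $H_i$.
\item The functors $\Sigma_i$ and $\Sigma_i^-$ are inverse equivalences between the extension closed categories $\{\fac_i=0\}$ and $\{\sub_i=0\}$. These equivalences preserve short exact sequences and local freeness, and act by $s_i$ on rank vectors. If $\fac_iM=0$, then $K_i\Sigma_iM\cong C_iM$.
\end{enumerate}
\end{lemma}
\begin{proof}
The adjunction is \cite[Proposition 9.1]{GLS1}, and the isomorphisms in (1) are read off from the definitions. Part (2) follows from \eqref{eq:tilde} and the exact sequence
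\[
0\to(\Sigma_iM)_i\to\widetilde M_i\to M_i\to\fac_iM\to0.
\]
Since $\sub_i\Sigma_i=0=\fac_i\Sigma_i^-$, part (1) gives the equivalences in (3). Their properties follow from the same sequence and the snake lemma. If $M_\tin$ is surjective, then both $K_i\Sigma_iM$ and $C_iM$ are given by the factorization of $u$ through its image.
\end{proof}

\subsection{Nilpotent varieties and their crystal structure}
For $\br=\sum_ir_i\alpha_i$, let $\rep(\Pi,\br)$ be the variety of $\Pi$-modules with $M_i=H_i^{r_i}$ for all $i$. Let $\Pi(\br)$ be the constructible subset of $\E$-filtered modules. An irreducible component $Z$ of $\Pi(\br)$ is \emph{maximal} if it has the largest possible dimension $\sum_ic_ir_i^2-(\br,\br)/2$. We put $\wt Z\coloneqq\br$, and we write $M\in Z$ if $M$ is isomorphic to a point of $Z$. Let $\calB$ be the set of all maximal components.

An $\E$-filtered module $M$ is a \emph{crystal module} if all $\sub_iM$ and $\fac_iM$ are free, and all those $K_iM$ and $C_iM$ which are smaller than $M$ are crystal modules. By induction and Chevalley's theorem, this condition is constructible. Generic modules $M$ in $Z\in\calB$ are crystal modules \cite[Proposition 4.4]{GLS4}. For such $M$, we write $\sub_iM\cong E_i^{\oplus\varphi_i(Z)}$ and $\fac_iM\cong E_i^{\oplus\varphi_i^*(Z)}$. The vanishing of $\fac_i$ is an open condition, so $\varphi_i^*(Z)=0$ as soon as one module in $Z$ has $\fac_i=0$. The same holds for $\varphi_i$ and $\sub_i$.

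\begin{theorem}[{Gei\ss-Leclerc-Schr\"oer~\cite[Theorem 1.2, \S3, \S5]{GLS4}}]\label{thm:GLS}
The set $\calB$ has two crystal structures $(\te_i,\tf_i,\varphi_i)$ and $(\te_i^*,\tf_i^*,\varphi_i^*)$. With them, it is isomorphic to $B(-\infty)$ with its usual structure and its $*$-structure. The operators are described as follows, for $Y\in\calB$ and $p\ge0$.
\begin{enumerate}
\item If $\varphi_i(Y)=0$, the locally free modules $M$ with $\rk M=\wt Y+p\alpha_i$ and $C_iM\in Y$ form a dense constructible subset of $\te_i^{\,p}Y$.
\item If $\varphi_i^*(Y)=0$, the locally free modules $M$ with $\rk M=\wt Y+p\alpha_i$ and $K_iM\in Y$ form a dense constructible subset of $(\te_i^*)^pY$.
\end{enumerate}
\end{theorem}
Statements (1) and (2) are the definition of the operators by extensions with $E_i$, applied $p$ times. The isomorphism is obtained from the criterion \cite[Proposition 1.4]{TW}, which matches both structures at once. From now on, we identify $\calB$ with $B(-\infty)$.

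\subsection{Lusztig data and MV polytopes}
Let $C$ be of finite type, and let $\Gamma\coloneqq\{w\varpi_i\mid w\in W,\ i\in Q_0\}$. We put $\langle w\varpi_i,v\rangle\coloneqq c_i^{-1}(w\varpi_i,v)$, which is the coefficient of $\alpha_i$ in $w^{-1}v$. These linear forms are the chamber weights of the Langlands dual root datum, whose coroots are our roots.

A polytope $P\subset\hR$ is a \emph{pseudo-Weyl polytope} if its support function $h_P(\theta)\coloneqq\max_{v\in P}(\theta,v)$ is linear on each closed Weyl chamber. It then has vertices $\mu_w$ $(w\in W)$ with $h_P(w\lambda)=(w\lambda,\mu_w)$ for all dominant $\lambda$, and
\begin{equation}\label{eq:ineq}
P=\{v\mid(\gamma,v)\le h_P(\gamma)\text{ for all }\gamma\in\Gamma\}.
\end{equation}
It is an \emph{MV polytope} if $\mu_{w_0}=0$ and the numbers $\max_{v\in P}\langle\gamma,v\rangle$ are integers satisfying the tropical Pl\"ucker relations \cite{Kam1}. These numbers form the \emph{BZ datum} of $P$. We do not need the explicit form of the relations. The set $\MV$ of MV polytopes has two crystal structures \cite{Kam2}. The unstarred operators change an edge at the bottom vertex $\mu_{w_0}$, and the starred ones change an edge at the top vertex $\mu_e$.

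For $b\in B(-\infty)$, the \emph{Saito reflection} $\sigma_ib$ is defined by
\begin{equation}\label{eq:saito}
b'\coloneqq(\tf_i^*)^{\varphi_i^*(b)}b,\qquad b''\coloneqq\tf_i^{\,\varphi_i(b')}b',\qquad\sigma_ib\coloneqq(\te_i^*)^qb'',
\end{equation}
where $q\ge0$ is the integer for which $\wt\sigma_ib=s_i\wt b'$.

\begin{theorem}\label{thm:SK}
Let $\bi$ run over the reduced words of $w_0$.
\begin{enumerate}
\item (Saito~\cite[\S3.4, \S4]{Sai}) Lusztig's PBW parametrization is a bijection $B(-\infty)\to\Z_{\ge0}^{\ell(w_0)}$. It sends $b$ to its \emph{$\bi$-Lusztig datum}, which is given by $a_k=\varphi^*_{i_k}(\sigma_{i_{k-1}}\cdots\sigma_{i_1}b)$.
\item (Kamnitzer~\cite[\S7]{Kam1}, \cite[\S3, \S6]{Kam2}) There is an isomorphism $\mathrm{MV}\colon B(-\infty)\to\MV$ for both crystal structures. The vertices of $\mathrm{MV}(b)$ satisfy $\mu_e=\wt b$ and $\mu_{w_{[k-1]}}-\mu_{w_{[k]}}=a_k\beta_k$, where $(a_k)$ is the $\bi$-Lusztig datum of $b$.
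\end{enumerate}
\end{theorem}
Kamnitzer reads Lusztig data from the bottom vertex. The two conventions are exchanged by Kashiwara's involution, which acts on $\MV$ by $P\mapsto\mu_e-P$. Since $\wt\sigma_ib=s_i(\wt b-\varphi_i^*(b)\alpha_i)$, induction on $k$ gives the known formula (cf.~\cite{BGK})
\begin{equation}\label{eq:vertex}
\mu_{w_{[k]}}=w_{[k]}\wt(\sigma_{i_k}\cdots\sigma_{i_1}b)=\sum_{m>k}a_m\beta_m.
\end{equation}

\section{On submodules and reflection functors}\label{sec:sub}
In this section, $C$ is any symmetrizable GCM.

\subsection{Support functions of Harder-Narasimhan polytopes}
For any module $M$, we define its \emph{generalized Harder-Narasimhan polytope} and the support function of this polytope by
\[
P(M)\coloneqq\operatorname{conv}\{\rk U\mid U\subseteq M\},\qquad h_M(\theta)\coloneqq\max_{U\subseteq M}(\theta,\rk U).
\]
Here $U$ runs over all submodules, including those which are not locally free.

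\begin{lemma}\label{lem:A}
If $(\theta,\alpha_i)\le0$, then $h_M(\theta)=h_{\Sigma_iM}(s_i\theta)$ for every module $M$.
\end{lemma}
\begin{proof}
A family of $H_j$-submodules $U_j\subseteq M_j$ $(j\ne i)$ determines an $H_i$-submodule $\widetilde U_i\subseteq\widetilde M_i$. Call the family \emph{admissible} if it is stable under the arrows not incident to $i$, and $u(\widetilde U_i)\subseteq\widetilde U_i$. A submodule of $M$ is the same as an admissible family together with an $H_i$-submodule $U_i$ such that
\[
M_\tin(\widetilde U_i)\subseteq U_i\subseteq M_\tout^{-1}(\widetilde U_i).
\]
The modules $M$ and $\Sigma_iM$ have the same $u$, and hence the same admissible families.

Fix such a family. Let $U^-$ be the smallest submodule of $M$ extending it, and let $U^+$ be the largest submodule of $\Sigma_iM$ extending it. Then
\[
U_i^-=M_\tin(\widetilde U_i),\qquad U_i^+=\widetilde U_i\cap\Ker M_\tin.
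\]
So $\dim U_i^-+\dim U_i^+=\dim\widetilde U_i$. By \eqref{eq:tilde}, this means $\rk U^+=s_i\rk U^-$, and therefore $(\theta,\rk U^-)=(s_i\theta,\rk U^+)$. Since $(\theta,\alpha_i)\le0\le(s_i\theta,\alpha_i)$, the two sides are the maxima of $(\theta,\rk-)$ and $(s_i\theta,\rk-)$ over the extensions of our family in $M$ and in $\Sigma_iM$. It remains to take the maximum over all admissible families.
\end{proof}

\begin{cor}\label{cor:A}
Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression, and let $\lambda$ be dominant. Then $h_M(w\lambda)=(\lambda,\rk\Sigma_{i_l}\cdots\Sigma_{i_1}M)$ for every module $M$.
\end{cor}
\begin{proof}
By \eqref{eq:pos}, we have $(s_{i_k}\cdots s_{i_l}\lambda,\alpha_{i_k})\le0$ for each $k$. So Lemma~\ref{lem:A} gives $h_M(w\lambda)=h_{\Sigma_{i_l}\cdots\Sigma_{i_1}M}(\lambda)$. As $\lambda$ is dominant, the last maximum is attained at the whole module.
\end{proof}

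\begin{cor}\label{cor:rec}
If $(\gamma,\alpha_i)=mc_i\ge0$, then $h_M(\gamma)=m\dim\sub_iM+h_{\Sigma_i^-M}(s_i\gamma)$.
\end{cor}
\begin{proof}
Replacing $U$ by $U+\sub_iM$ does not decrease $(\gamma,\rk U)$. Hence $h_M(\gamma)=m\dim\sub_iM+h_{C_iM}(\gamma)$. Now use $C_iM\cong\Sigma_i\Sigma_i^-M$ and Lemma~\ref{lem:A}.
\end{proof}

\subsection{Modules attached to chamber weights}
We now express $h_M$ by dimensions of Hom spaces.

\begin{theorem}\label{thm:N}
Fix $k\in Q_0$. For each $\gamma\in-W\varpi_k$, there is an $\E$-filtered module $N(\gamma)$ of rank vector $\gamma+\varpi_k$ with the following properties.
\begin{enumerate}
\item If $\gamma\ne-\varpi_k$, then $\sub N(\gamma)\cong E_k$.
\item We have $\hom(N(\gamma),M)=h_M(\gamma)$ for every module $M$.
\item If $M$ is locally free, $\rk M=\gamma+\varpi_k$ and $\sub M$ embeds in $E_k$, then $M\cong N(\gamma)$. Moreover, a module $V$ with $\sub V\cong E_k$ has at most one submodule isomorphic to $N(\gamma)$.
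\item If $(\gamma,\alpha_i)\ge0$, then $\Sigma_i^-N(\gamma)\cong N(s_i\gamma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We construct $N(\gamma)$ with (1) and (2) by induction on the height of $\gamma+\varpi_k$. Put $N(-\varpi_k)\coloneqq0$ and $N(-s_k\varpi_k)\coloneqq E_k$. They satisfy (2), because $h_M(-\varpi_k)=0$ and, by Corollary~\ref{cor:rec}, $h_M(-s_k\varpi_k)=\dim\sub_kM=\hom(E_k,M)$.

For any other $\gamma$, choose $i$ with $(\gamma,\alpha_i)=mc_i>0$. Then $s_i\gamma\ne-\varpi_k$, and $N'\coloneqq N(s_i\gamma)$ is already defined. We have $\hom(N',S_i)=h_{S_i}(s_i\gamma)=0$, so $N'_\tin$ is surjective and its kernel is free. The module $\Img N'_\tout\cong N_i'/\sub_iN'$ is free by (1). Thus $\Ker N'_\tin=\Img N'_\tout\oplus F$ with $F$ free. By \eqref{eq:tilde},
\[
\dim F=\dim\sub_iN'-(\rk N',\alpha_i)=(\varpi_k,\alpha_i)-(s_i\gamma+\varpi_k,\alpha_i)=mc_i.
\]
Define $N=N(\gamma)$ from $N'$ by the factorization
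\[
\widetilde N'_i\xrightarrow{\ x\mapsto(N'_\tin x,\,0)\ }N_i'\oplus F\xrightarrow{\ (y,z)\mapsto N'_\tout y+z\ }\widetilde N'_i.
\]
Then $N'\subseteq N$ and $N/N'=\fac_iN\cong E_i^{\oplus m}$. So $N$ is $\E$-filtered with the required rank vector. Also $\sub N=\sub N'$, which gives (1). Finally, we have $\Ker N_\tin=\Img N_\tout$, and hence $\Sigma_i^-N\cong N'$.

To prove (2), we first lift an arbitrary morphism $f\colon N\to C_iM$ to $M$. Its components away from $i$ induce a map $\tilde f\colon\widetilde N_i\to\widetilde M_i$, which sends $\Ker N_\tin=\Img N_\tout$ into $\Img M_\tout\subseteq\Ker M_\tin$. So there is $g\colon N_i'\to M_i$ with $gN'_\tin=M_\tin\tilde f$. It lifts $f_i|_{N_i'}$, and it extends to a lift of $f_i$ because $F$ is free. This lift commutes with the incoming maps by construction. It commutes with the outgoing maps because $M_\tout$ factors through $(C_iM)_i$. Therefore
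\[
\hom(N,M)=\hom(N,\sub_iM)+\hom(N,\Sigma_i\Sigma_i^-M)=m\dim\sub_iM+\hom(N',\Sigma_i^-M).
\]
By induction and Corollary~\ref{cor:rec}, this equals $h_M(\gamma)$.

For (3), put $N\coloneqq N(\gamma)$ and $\beta\coloneqq\gamma+\varpi_k$. As $E_k$ is uniserial, $M$ has at most one simple nilpotent submodule. Choose a linear form $\xi_M$ on $M_k$ which does not vanish on it. Then every nilpotent submodule $U\subseteq M$ with $\xi_M(U_k)=0$ is zero. Choose $\xi_N$ in the same way. Since $N$ is nilpotent, so is the image of any morphism from or to $N$. Hence the maps
\[
\Hom_\Pi(N,M)\to(N_k)^*,\ f\mapsto\xi_Mf_k,\qquad\Hom_\Pi(M,N)\to(M_k)^*,\ f\mapsto\xi_Nf_k
\]
are injective. Each target has dimension $(\varpi_k,\beta)$, and $(\gamma,\gamma)=(\varpi_k,\varpi_k)$ gives $2(\varpi_k,\beta)=(\beta,\beta)$. By \eqref{eq:CB}, both maps are bijective. So there is $f\colon N\to M$ with $\xi_Mf_k=\xi_N$. Its kernel is killed by $\xi_N$, hence is zero, and $f$ is an isomorphism. If $M$ and $N$ are submodules of $V$, take for $\xi_M$ and $\xi_N$ the restrictions of such a form $\xi_V$. The difference of $f$ and the inclusion $N\to V$ then has image killed by $\xi_V$. So it is zero, and $M=N$.

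For (4), suppose first that $s_i\gamma\ne-\varpi_k$. The construction above applies to $N(s_i\gamma)$, also when $m=0$, and it yields $N(\gamma)$ by (3). If $s_i\gamma=-\varpi_k$, then $N(\gamma)$ is $0$ or $E_i$, and $\Sigma_i^-$ kills it.
\end{proof}

By (3), these are the modules $N(\gamma)$ of \cite{Mur}. For $\gamma=-w\sum_kn_k\varpi_k$ with $n_k\in\Z_{\ge0}$, one puts $N(\gamma)\coloneqq\bigoplus_kN(-w\varpi_k)^{\oplus n_k}$. This is independent of $w$, since the stabilizer of $\sum_kn_k\varpi_k$ fixes each $\varpi_k$ with $n_k>0$. It is the only extension which is additive on each chamber, and it vanishes at antidominant weights.

\section{Maximal components and MV polytopes}\label{sec:MV}
From now on, $C$ is of finite type.

\subsection{On Saito reflections of maximal components}
For a module $X$ and $Z\in\calB$, put $\hom(X,Z)\coloneqq\min_{M\in Z}\hom(X,M)$. By upper semicontinuity, this minimum is attained at generic $M$.

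\begin{lemma}\label{lem:B}
We have $\hom(\Sigma_i^-X,Z)=\hom(X,\sigma_iZ)$.
\end{lemma}
\begin{proof}
Following \eqref{eq:saito}, write
\[
Z=(\te_i^*)^aZ',\qquad Z'=\te_i^{\,p}Z'',\qquad\sigma_iZ=(\te_i^*)^qZ'',
\]
where $\varphi_i^*(Z')=\varphi_i(Z'')=0$. We use Theorem~\ref{thm:GLS} and Lemma~\ref{lem:refl} throughout. Put
\[
d(M)\coloneqq\hom(\Sigma_i^-X,M)=\hom(X,\Sigma_iM),
\]
and note that $d(M)=d(K_iM)$. A generic $M\in Z$ has $K_iM\in Z'$. A generic $L\in Z'$ satisfies $L=K_i(L\oplus E_i^{\oplus a})$, so $L\oplus E_i^{\oplus a}\in Z$. Hence $d$ has the same minimum on $Z$ and on $Z'$.

Let $M\in Z'$ be generic. Then $\fac_iM=0$ and $C_iM\in Z''$; in particular $\varphi_i^*(Z'')=0$. The module $\Sigma_iM$ is locally free of rank vector $\wt\sigma_iZ$, and $K_i\Sigma_iM\cong C_iM\in Z''$. Thus $\Sigma_iM\in\sigma_iZ$. This shows that $\min_{Z'}d\ge\hom(X,\sigma_iZ)$, and also that $\varphi_i(\sigma_iZ)=0$.

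Conversely, let $N\in\sigma_iZ$ be generic. Then $\sub_iN=0$ and $K_iN\in Z''$. The module $M\coloneqq\Sigma_i^-N$ is locally free of rank vector $\wt Z'$, with $\Sigma_iM\cong N$ and $C_iM\cong K_iN\in Z''$. Thus $M\in Z'$ and $d(M)=\hom(X,\sigma_iZ)$. This gives the opposite inequality.
\end{proof}

\begin{cor}\label{cor:B}
Let $(i_1,\dots,i_l)$ be a word, and let $T\in Z$ be generic. Then $\Sigma_{i_l}\cdots\Sigma_{i_1}T$ is locally free of rank vector $\wt(\sigma_{i_l}\cdots\sigma_{i_1}Z)$.
\end{cor}
\begin{proof}
Put $T'\coloneqq\Sigma_{i_l}\cdots\Sigma_{i_1}T$ and $Y\coloneqq\sigma_{i_l}\cdots\sigma_{i_1}Z$, and write $\wt Y=\sum_jr_j\alpha_j$. For a fixed module $X$ and generic $T$, adjunction and Lemma~\ref{lem:B} give
\[
\hom(X,T')=\hom(\Sigma_{i_1}^-\cdots\Sigma_{i_l}^-X,Z)=\hom(X,Y).
\]
For $X=\Pi e_j$, this says that $\dim T_j'=c_jr_j$. For $X=\Pi e_j/\Pi\varepsilon_j$, it says that the kernel of $\varepsilon_j$ on $T_j'$ has dimension $r_j$. Hence $T_j'\cong H_j^{r_j}$.
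\end{proof}

\subsection{PBW parametrizations}
This subsection is not used in \S\ref{subsec:MV}. Let $\bi=(i_1,\dots,i_l)$ be a reduced word and $\ba\in\Z_{\ge0}^l$. Let $\bi'$ and $\ba'$ be obtained by deleting the first entries. Put $L_{\bi,k}\coloneqq\Sigma_{i_1}^-\cdots\Sigma_{i_{k-1}}^-E_{i_k}$. Let $\calX_\bi^\ba$ be the class of all modules with a filtration
\[
M=T_0\supseteq T_1\supseteq\dots\supseteq T_l=0,\qquad T_{k-1}/T_k\cong L_{\bi,k}^{\oplus a_k}.
\]
For $l=0$, this class consists of the zero module.

\begin{lemma}\label{lem:X}
Let $l\ge1$ and $i\coloneqq i_1$.
\begin{enumerate}
\item We have $M\in\calX_\bi^\ba$ if and only if $\fac_iM\cong E_i^{\oplus a_1}$ and $\Sigma_iM\in\calX_{\bi'}^{\ba'}$. All such modules are locally free of rank vector $\br\coloneqq\sum_ka_k\beta_k$.
\item As a subset of $\rep(\Pi,\br)$, the class $\calX_\bi^\ba$ is the image of an irreducible variety under a morphism.
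\item The module $V_{\bi,k}$ has a unique submodule isomorphic to $V_{\bi,k^-}$, and the quotient $M_{\bi,k}$ is isomorphic to $L_{\bi,k}^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) and (2) by induction on $l$, for all $\ba$ at once.

(1) Let $N\in\calX_{\bi'}^{\ba'}$ and $w'\coloneqq s_{i_2}\cdots s_{i_l}$. By induction $\Sigma_{i_l}\cdots\Sigma_{i_2}N=0$, so $h_N(w'\rho)=0$ by Corollary~\ref{cor:A}. Since $(w'\rho,\alpha_i)>0$, this forces $\sub_iN=0$. In particular, $\sub_iL_{\bi',k}=0$ for all $k$. By Lemma~\ref{lem:refl}(3), the functors $\Sigma_i$ and $\Sigma_i^-$ therefore exchange $\calX_\bi^{(0,\ba')}$ and $\calX_{\bi'}^{\ba'}$. Modules in $\calX_\bi^{(0,\ba')}$ have $\fac_i=0$, so any filtration as above has $T_1=K_iM$. Since $\Sigma_iK_iM\cong\Sigma_iM$, part (1) follows.

(2) Let $Y'\to\rep(\Pi,\br')$ be a morphism from an irreducible variety with image $\calX_{\bi'}^{\ba'}$. Note that $\br=a_1\alpha_i+s_i\br'$. Let $Y$ be the variety of points of $Y'$, with image $N$, together with $H_i$-linear maps
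\[
\widetilde N_i\xrightarrow{\ x\ }H_i^{r_i}\xrightarrow{\ y\ }N_i\qquad\text{such that}\qquad\Ker x=\Img N_\tout,\quad yx=N_\tin.
\]
Since $\sub_iN=0$, the module $\Cok N_\tout$ is free of rank $r_i-a_1$. So $x$ ranges over the nonempty open set of injective maps in $\Hom_{H_i}(\Cok N_\tout,H_i^{r_i})$, a space of constant dimension, and $\Cok x\cong H_i^{a_1}$. The equation for $y$ is solvable, because $N_\tin$ kills $\Ker x$ and $N_i$ is injective over $H_i$. Its solutions form an affine space under $\Hom_{H_i}(\Cok x,N_i)$, again of constant dimension. Thus $Y$ is an affine bundle over an open subset of a vector bundle over $Y'$, and so it is irreducible.

Setting $M_\tin\coloneqq x$ and $M_\tout\coloneqq N_\tout y$ defines a morphism $Y\to\rep(\Pi,\br)$. Here $\Sigma_iM\cong N$ and $\fac_iM\cong E_i^{\oplus a_1}$, so $M\in\calX_\bi^\ba$. Every point $M$ of $\calX_\bi^\ba$ arises in this way: choose a basis of $\Ker M_\tin$, and take $N=\Sigma_iM$, $x=M_\tin$ and $y=M_\tout$.

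(3) Put $j\coloneqq i_k$ and $\gamma_m\coloneqq-s_{i_m}\cdots s_{i_k}\varpi_j$ for $1\le m\le k+1$. For $m\le k$, we have $(\gamma_m,\alpha_{i_m})\ge0$ by \eqref{eq:pos}. So $\gamma_m-\gamma_{m+1}$ is a non-negative multiple of $\alpha_{i_m}$. As $\gamma_k=\alpha_j-\varpi_j$, we get $\gamma_m\ne-\varpi_j$. Dualizing Theorem~\ref{thm:N}(1) and (4) gives
\[
\fac_{i_m}\bigl(N(\gamma_m)^*\bigr)\cong E_{i_m}^{\oplus\delta_{i_m,j}},\qquad\Sigma_{i_m}\bigl(N(\gamma_m)^*\bigr)\cong N(\gamma_{m+1})^*.
\]
By (1), the module $V_{\bi,k}^*=N(\gamma_1)^*$ has a filtration for the word $(i_1,\dots,i_k)$ with multiplicities $\delta_{i_m,j}$. Its bottom term is $L_{\bi,k}$, so there is a surjection $V_{\bi,k}\to L_{\bi,k}^*$. The kernel is locally free of rank vector
\[
\varpi_j-w_{[k]}\varpi_j-\beta_k=\varpi_j-w_{[k-1]}\varpi_j=\varpi_j-w_{[k^-]}\varpi_j.
\]
By Theorem~\ref{thm:N}(3), it is the unique submodule isomorphic to $V_{\bi,k^-}$.
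\end{proof}

By (3), the set $\Pi_\bi^\ba$ of Theorem~\ref{main:2} consists of the crystal modules in $\calX_\bi^\ba$.

\begin{theorem}\label{thm:PBW}
Extend $\bi$ to a reduced word of $w_0$, and let $Z\in\calB$ have Lusztig datum $(\ba,0,\dots,0)$. Then $\Pi_\bi^\ba$ is a dense constructible subset of $Z$. In particular, it is irreducible, and its closure in $\Pi(\br)$ is a maximal component. If $\bi$ is a reduced word of $w_0$, then each maximal component arises for exactly one $\ba$.
\end{theorem}
\begin{proof}
Let $T\in Z$ be generic, and put $T^{(k)}\coloneqq\Sigma_{i_k}\cdots\Sigma_{i_1}T$. By Corollary~\ref{cor:B} and \eqref{eq:vertex}, the module $T^{(k)}$ is locally free and $w_{[k]}\rk T^{(k)}=\sum_{m>k}a_m\beta_m$. So $T^{(l)}=0$, and Lemma~\ref{lem:refl}(2) gives $\fac_{i_k}T^{(k-1)}\cong E_{i_k}^{\oplus a_k}$. Hence $T\in\calX_\bi^\ba$ by Lemma~\ref{lem:X}(1).

Taking for $\ba$ a unit vector, we see that each $L_{\bi,k}$ is $\E$-filtered. So for any $\ba$, the irreducible constructible set $\calX_\bi^\ba$ lies in $\Pi(\br)$. It contains a dense subset of the irreducible component $Z$, and hence it is contained in $Z$. Since crystal modules form a constructible set and are generic in $Z$, the first assertion follows. The last one follows from Theorem~\ref{thm:SK}(1).
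\end{proof}

\subsection{MV polytopes from generic modules}\label{subsec:MV}
Since $-w_0$ permutes the fundamental weights, each $\gamma\in\Gamma$ lies in some $-W\varpi_k$. So $N(\gamma)$ and $D_\gamma$ are defined. The function $D_\gamma$ is upper semicontinuous on $\Pi(\br)$, and hence constructible.

\begin{theorem}\label{thm:MV}
Let $Z\in\calB$, and let $T\in Z$ be generic. Then
\[
\mathrm{MV}(Z)=P(T)=\{v\in\hR\mid\langle\gamma,v\rangle\le D_\gamma(T)\text{ for all }\gamma\in\Gamma\},
\]
and $(D_\gamma(T))_{\gamma\in\Gamma}$ is the BZ datum of this MV polytope. The map $\calB\to\MV$, $Z\mapsto P(T)$, is an isomorphism for both crystal structures.
\end{theorem}
\begin{proof}
Choose a reduced expression $w=s_{i_1}\cdots s_{i_l}$ for each of the finitely many $w\in W$. Each one extends to a reduced expression of $w_0$. Let $\mu_w$ be the vertices of $\mathrm{MV}(Z)$. By Corollary~\ref{cor:A}, Corollary~\ref{cor:B} and \eqref{eq:vertex}, we have
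\[
h_T(w\lambda)=(\lambda,\rk\Sigma_{i_l}\cdots\Sigma_{i_1}T)=(\lambda,\wt\sigma_{i_l}\cdots\sigma_{i_1}Z)=(w\lambda,\mu_w)
\]
for all dominant $\lambda$. The closed Weyl chambers cover $\hR$. So $P(T)$ and $\mathrm{MV}(Z)$ have the same support function, and they are equal.

By Theorem~\ref{thm:N}(2), we have $D_\gamma(T)=\max_{v\in P(T)}\langle\gamma,v\rangle$. This identifies the BZ datum, and \eqref{eq:ineq} gives the inequalities. Finally, $Z\mapsto P(T)$ is the composite of the crystal isomorphisms $\calB\to B(-\infty)\to\MV$ of Theorems~\ref{thm:GLS} and~\ref{thm:SK}.
\end{proof}

\end{document}
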